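\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\sumne}{\sideset{}{^{\neq}}\sum}

\begin{document}

\begin{center}
{\bf\LARGE A short proof of the conservation of continuous spin symmetries
for planar Gibbsian point processes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{abstract}
Richthammer proved that tempered Gibbs measures of marked particles in the
plane inherit the continuous spin symmetries of a potential $U=JV+K$, even if
the spin interaction $V$ is merely continuous. We give a short proof of this
theorem in its full generality. All errors caused by deforming the symmetry are
charged to one sum over self-avoiding paths, whose mean is at most a constant
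times the Dirichlet energy of the deformation profile. In the plane this energy
can be made arbitrarily small. No stochastic domination, no tail estimates for
clusters and no sets of good configurations are needed.
\end{abstract}

\section{Introduction}

That continuous symmetries are not broken in two dimensions was discovered for
lattice spin systems by N.~D.~Mermin and H.~Wagner \cite{MW}. R.~L.~Dobrushin
and S.~B.~Shlosman \cite{DS} proved it for all Gibbs measures of smooth
interactions. C.-E.~Pfister \cite{P} gave a proof in which the spins are rotated
by a slowly varying angle, once forwards and once backwards, so that the first
order terms in the energy cancel. Smooth interactions in the continuum were
treated by J.~Fr\"ohlich and C.-E.~Pfister \cite{FP} and by H.-O.~Georgii
\cite{G}, among others. D.~Ioffe, S.~Shlosman and Y.~Velenik \cite{ISV} removed
the smoothness assumption on the lattice: they expand a small rough part of the
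interaction into random bonds and rotate each cluster of bonds rigidly.
T.~Richthammer \cite{Ri05} carried this over to marked point processes, and his
result is Theorem~\ref{main} below. His later papers on translations,
\cite{Ri09} and \cite{FR} (with M.~Fiedler), contain simpler versions of two
auxiliary steps, which we adopt.

The main work in \cite{Ri05} is the control of the clusters. A rotation that is
rigid on clusters can fail in two ways: it may cost too much energy, and it may
miss the desired angle in the window where the system is observed. In
\cite{Ri05} these failures are excluded one after the other, by estimates on the
size and range of clusters and on the energy of a specially constructed profile.
Each estimate holds on its own set of good configurations.

Our contribution is to replace this part by one deterministic bound,
Lemma~\ref{paths}, valid for every profile. Either failure produces a
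self-avoiding path along which the profile drops, and we charge the failure to
the square of the drop. For the energy, the path starts with the bond that pays
and then stays in one cluster, so no intersections have to be discussed. For the
window, we give the profile height $2$ and cut it off at height $1$, so that a
failure forces a drop of at least $1$. Summing over paths leaves only the
Dirichlet energy of the profile. The argument treats general spin spaces and
both signs of $J$ at once.

The other ingredients are known. The two-sided rotation is from \cite{P}. The
bond expansion, the minimum over clusters and the use of path counting are from
\cite{ISV,Ri05}, and the smoothing of $V$ is from \cite{Ri05}. Formula
\eqref{bonds} is the coupling of R.~G.~Edwards and A.~D.~Sokal \cite{ES}, in the
form used in \cite{FR}, and the final convexity argument is
\cite[Lemma~1]{Ri09}. We prove all of these where they are needed. As in
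\cite{Ri05}, D.~Ruelle's a priori estimates \cite{Ru} are quoted without proof.

Section 2 states the theorem and Section 3 fixes the definitions. In Section 4
we derive an inequality for one-parameter groups from a few lemmas, whose proofs
are collected in Section 5. Section 6 deduces the theorem.

\section{The Result}

Each particle has a position in $\R^2$ and a spin in a space $S$. We write
$|x|$ for the Euclidean norm and $\|x\|$ for the maximum norm. Two particles
interact through
\begin{equation}\label{pot}
U(x,a;y,b)\;=\;J(x-y)\,V(a,b)+K(x-y),
\end{equation}
where $J:\R^2\to\R$ and $K:\R^2\to\R\cup\{+\infty\}$ are measurable and even,
and $V:S^2\to\R$ is measurable and symmetric. The potential is called
\emph{$\psi$-dominated} if $|J(x)|(1+\|x\|^2)\le\psi(\|x\|)$ for a decreasing
function $\psi:[0,\infty[\,\to[0,\infty[$ with $\int_0^\infty\psi(r)r\,dr<\infty$.
We only use the consequence
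\begin{equation}\label{moment}
\int |J(x)|\,(1+|x|^2)\,dx\;<\;\infty .
\end{equation}

\begin{theorem}[{\cite[Theorem 1]{Ri05}}]\label{main}
Let $S$ be a compact topological space with a Borel probability measure
$\lambda_S$. Let a compact connected Lie group $G$ act continuously on $S$ and
preserve $\lambda_S$. Suppose that the potential \eqref{pot} is superstable,
lower regular and $\psi$-dominated, and that $V$ is continuous with
$V(\tau a,\tau b)=V(a,b)$ for all $\tau\in G$ and $a,b\in S$. Then, at every
activity $z>0$, all tempered Gibbs measures for $U$ are $G$-invariant.
\end{theorem}

\section{The Setting}

\subsection{Configurations of particles and bonds}

A configuration is a set $Y=(X,\sigma)=\{(x,\sigma_x):x\in X\}$, where the set
of positions $X=Y^o\subset\R^2$ is locally finite and $\sigma_x\in S$. Its part
with positions in $\Lambda$ is $Y_\Lambda$. The $\sigma$-algebra on
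configurations is generated by the numbers of particles in the sets
$\Lambda\times S'$, with $\Lambda\subset\R^2$ and $S'\subset S$ Borel. An element
$\tau\in G$ acts on a configuration by acting on each spin.

For $k\in\Z^2$ let $N_k(Y)$ count the particles in $k+[-\frac12,\frac12[^2$. We
call $Y$ \emph{tempered} if
$\sup_n(2n+1)^{-2}\sum_{\|k\|\le n}N_k(Y)^2<\infty$.

A \emph{bond} of $X$ is an unordered pair $e=xy$ of distinct points of $X$. We
put $J_e=J(x-y)$ and $\sigma_e=(\sigma_x,\sigma_y)$. A \emph{path} of length
$m\ge1$ is a sequence $(x_0,\dots,x_m)$ of \emph{distinct} points of $X$, and its
bonds are the $x_{i-1}x_i$. Given a set $A$ of bonds, the cluster $C_A(x)$
consists of $x$ and all points joined to $x$ by a path with bonds in $A$.

\subsection{Interaction and superstability}

Let $H^U(Y)$ be the sum of $U$ over the unordered pairs of particles in $Y$, and
$W^U(Y,Y')$ its sum over $Y\times Y'$. The potential is \emph{superstable} if
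there are $\alpha>0$ and $\beta\ge0$ with
\[
H^U(Y)\;\ge\;\sum_k\big(\alpha N_k(Y)^2-\beta N_k(Y)\big)
\]
for all finite $Y$. It is \emph{lower regular} if there is a decreasing
$\Psi\ge0$ with $\sum_{k\in\Z^2}\Psi(\|k\|)<\infty$ such that, for all finite $Y$
and $Y'$,
\[
W^U(Y,Y')\;\ge\;-\frac12\sum_{k,l:\;N_k(Y)N_l(Y')>0}
\Psi(\|k-l\|)\big(N_k(Y)^2+N_l(Y')^2\big).
\]
Under these conditions, for bounded Borel $\Lambda$ and tempered $Y$, the
Hamiltonian $H^U_\Lambda(Y)=H^U(Y_\Lambda)+W^U(Y_\Lambda,Y_{\Lambda^c})$ is well
defined in $]-\infty,\infty]$, and the normalising constants $Z_\Lambda$ below
are positive and finite \cite{Ru}.

\subsection{Gibbs measures}

Let $\nu_\Lambda$ be the law of the Poisson process of intensity $z$ on
$\Lambda$, and let $d\sigma$ denote products of $\lambda_S$. We write $\mu(F)$
for $\int F\,d\mu$. A \emph{tempered Gibbs measure} is a probability measure
$\mu$ on tempered configurations such that
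\begin{equation}\label{dlr}
\mu(F)\;=\;\int\frac{\mu(d\bar Y)}{Z_\Lambda(\bar Y)}\int\nu_\Lambda(dX')
\int_{S^{X'}}d\sigma\;
\big(Fe^{-H^U_\Lambda}\big)\big((X',\sigma)\cup\bar Y_{\Lambda^c}\big)
\end{equation}
for all bounded Borel $\Lambda$ and measurable $F\ge0$. Here $Z_\Lambda(\bar Y)$
is the value of the two inner integrals for $F=1$.

We use Ruelle's bound \cite{Ru}; for its formulation with spins see also
\cite[Section 2.2]{FR}. \emph{If $U$ is superstable and lower regular and $\mu$
is a tempered Gibbs measure, then there is a $\xi>0$ such that}
\begin{equation}\label{ruelle}
\rho(\eta)\;:=\;e^{-H^U(\eta)}\int\mu(dY)\,e^{-W^U(\eta,Y)}\;\le\;\xi^{|\eta|}
\quad\text{\emph{for all finite configurations }}\eta .
\end{equation}
Put $\zeta=z\xi$. The following is the usual restatement of \eqref{ruelle}; the
sum runs over distinct points.

\begin{lemma}\label{corr}
For $m\ge1$ and measurable $F:(\R^2)^m\to[0,\infty]$,
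\[
\int\mu(dY)\sumne_{x_1,\dots,x_m\in Y^o}F(x_1,\dots,x_m)
\;\le\;\zeta^m\int F(x_1,\dots,x_m)\,dx_1\cdots dx_m .
\]
\end{lemma}

\section{The case of a one-parameter group}

Throughout this section the hypotheses of Theorem~\ref{main} are in force,
except that $J$ need only be integrable. Fix a tempered Gibbs measure $\mu$ and a
one-parameter subgroup $(g_t)_{t\in\R}$ of $G$, and put $\tau=g_1$. A
\emph{profile} for a bounded Borel set $\Delta$ is a measurable function
$\varphi:\R^2\to[0,2]$ of bounded support with $\varphi=2$ on $\Delta$. Its
Dirichlet energy is
\[
\D(\varphi)\;=\;\iint|J(x-y)|\,\big(\varphi(x)-\varphi(y)\big)^2\,dx\,dy .
\]

\begin{theorem}\label{energy}
There is a constant $C<\infty$ such that
\[
\mu(f\circ\tau)+\mu(f\circ\tau^{-1})\;\ge\;2\mu(f)-C\,\D(\varphi)
\]
for every bounded Borel set $\Delta$, every profile $\varphi$ for $\Delta$, and
every measurable function $f$ with values in $[0,1]$ that depends only on
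$Y_\Delta$.
\end{theorem}

\subsection{Constants and smoothing of $V$}

Let $c=\int|J(x)|\,dx$ and choose $\epsilon>0$ with $\epsilon\zeta c\le\frac12$.

\begin{lemma}\label{smooth}
There are a measurable symmetric function $\bar V:S^2\to\R$ with
$|\bar V-V|\le\epsilon/2$ and a constant $M<\infty$ such that, for all $a,b\in S$
and $s,t\in\R$, we have $\bar V(g_ta,g_tb)=\bar V(a,b)$ and
\begin{equation}\label{taylor}
\big|\bar V(g_sa,g_tb)+\bar V(g_{-s}a,g_{-t}b)-2\bar V(a,b)\big|
\;\le\;M(s-t)^2 .
\end{equation}
\end{lemma}

\subsection{Expansion in bond sets}

Let $\Delta$, $\varphi$ and $f$ be as in Theorem~\ref{energy}, and let
$\Lambda\supset\Delta$ be a bounded Borel set outside which $\varphi$ vanishes.
We freeze a tempered set $X$ of positions and the spins outside $\Lambda$. The
only remaining variable is $\sigma\in S^{X\cap\Lambda}$.

Let $E$ be the set of bonds of $X$ that meet $\Lambda$. We assume
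$\sum_{e\in E}|J_e|<\infty$. This holds $\mu$-almost surely, because by
Lemma~\ref{corr} the sum has mean at most $\zeta^2c\,|\Lambda|$. Since $K$ does
not involve the spins,
\[
e^{-H^U_\Lambda}=\kappa\,e^{-H}\qquad\text{with}\qquad
H=\sum_{e\in E}J_eV(\sigma_e),
\]
where $\kappa\in[0,\infty[$ does not depend on $\sigma$. Put
\[
w_e=J_e\,(\bar V-V)(\sigma_e)+\tfrac\epsilon2|J_e|,\qquad
\bar H=H+\sum_{e\in E}w_e .
\]
Whatever the sign of $J_e$, we have $0\le w_e\le\epsilon|J_e|$. Up to an additive
constant, $\bar H$ equals $\sum_{e\in E}J_e\bar V(\sigma_e)$.

From now on $A$ runs through the finite subsets of $E$. Define
\[
h_A\;=\;e^{-\bar H}\prod_{e\in A}(e^{w_e}-1)\;\ge\;0 .
\]
For finite $B\subset E$, expanding
$\prod_{e\in E\setminus B}\big(1+(e^{w_e}-1)\big)$ gives
\begin{equation}\label{bonds}
\sum_{A\supset B}h_A\;=\;e^{-H}\prod_{e\in B}(1-e^{-w_e})
\;\le\;e^{-H}\prod_{e\in B}\epsilon|J_e| .
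\end{equation}
In particular $\sum_Ah_A=e^{-H}$. If $B$ contains a bond outside $E$, the sum is
empty and the upper bound still holds.

\subsection{Deforming the rotation}

Given $A$, we will rotate the spin at $x\in X$ by the angle
\[
\theta_A(x)\;=\;\min\Big\{1,\ \min_{y\in C_A(x)}\varphi(y)\Big\}.
\]
This function is constant on clusters and satisfies $0\le\theta_A\le\varphi$, so
it vanishes outside $\Lambda$. Its \emph{cost} is
\[
R_A\;=\;M\sum_{xy\in E}|J_{xy}|\big(\theta_A(x)-\theta_A(y)\big)^2
\;+\;2\cdot\mathbf 1\{\theta_A(x)<1\text{ for some }x\in X\cap\Delta\}.
\]

\begin{lemma}\label{rotate}
For every $A$,
\[
\int d\sigma\;h_A\,\big(f\circ\tau+f\circ\tau^{-1}+R_A\big)
\;\ge\;2\int d\sigma\;h_A\,f .
\]
\end{lemma}

Both parts of the cost are controlled by the path sum
\[
P(X)\;=\;\sum_{m\ge1}\epsilon^{m-1}\sumne_{x_0,\dots,x_m\in X}
\big(\varphi(x_0)-\varphi(x_m)\big)^2\prod_{i=1}^m|J(x_i-x_{i-1})| .
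\]

\begin{lemma}\label{paths}
For every $\sigma$ we have $\ \sum_AR_Ah_A\le(M+2\epsilon)\,P(X)\,e^{-H}$.
\end{lemma}

\subsection{Proof of Theorem \ref{energy}}

Sum Lemma~\ref{rotate} over $A$ and apply Lemma~\ref{paths}:
\[
\int d\sigma\;e^{-H}\big(f\circ\tau+f\circ\tau^{-1}+(M+2\epsilon)P(X)\big)
\;\ge\;2\int d\sigma\;e^{-H}f .
\]
Multiply by $\kappa$ and integrate over the frozen data as in \eqref{dlr}. This
gives
\[
\mu(f\circ\tau)+\mu(f\circ\tau^{-1})+(M+2\epsilon)\,\mu(P)\;\ge\;2\mu(f).
\]
To bound $\mu(P)$, use Lemma~\ref{corr} for $m+1$ points together with
\[
\big(\varphi(x_0)-\varphi(x_m)\big)^2
\;\le\;m\sum_{j=1}^m\big(\varphi(x_{j-1})-\varphi(x_j)\big)^2 .
\]
In the $j$-th term, integrate out all points other than $x_{j-1}$ and $x_j$,
starting from the two ends of the path. Each of these $m-1$ integrations gives a
factor $c$, and what remains is $\D(\varphi)$. Hence
\[
\mu(P)\;\le\;\zeta^2\sum_{m\ge1}m^2(\epsilon\zeta c)^{m-1}\,\D(\varphi)
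\;\le\;12\,\zeta^2\,\D(\varphi).
\]
The theorem follows with $C=12\zeta^2(M+2\epsilon)$. \qed

\section{Proofs of the lemmas}

\subsection{Sums over distinct points: Lemma \ref{corr}}

By monotone convergence we may assume that $F$ vanishes outside $\Lambda^m$ for a
bounded Borel set $\Lambda$. Insert the sum into \eqref{dlr}. By Mecke's formula
for the Poisson process \cite[Theorem 4.4]{LP}, summing over $m$ distinct
particles amounts to adding a configuration $\eta=\{(x_i,\sigma_i):i\le m\}$ in
$\Lambda$ and integrating over it with $z^m\prod_idx_i\,d\sigma_i$. We have
$H^U_\Lambda(\eta\cup Y)=H^U(\eta)+W^U(\eta,Y)+H^U_\Lambda(Y)$. A second use of
\eqref{dlr} therefore shows that the left side of the lemma equals
$z^m\int F\,\rho(\eta)\prod_idx_i\,d\sigma_i$. Now apply \eqref{ruelle}. \qed

\subsection{Smoothing: Lemma \ref{smooth}}

The map $(r,a,b)\mapsto V(a,g_rb)$ is continuous and $S^2$ is compact. So there
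is a $\delta>0$ with $|V(a,g_rb)-V(a,b)|\le\epsilon/2$ for all $a,b$ and
$|r|\le\delta$. Take an even $C^2$ probability density $q$ supported in
$[-\delta,\delta]$ and set
\[
\bar V(a,b)\;=\;\int q(r)\,V(a,g_rb)\,dr .
\]
Then $|\bar V-V|\le\epsilon/2$, and $\bar V$ is measurable as a limit of Riemann
sums. It is symmetric because $V(b,g_ra)=V(a,g_{-r}b)$ and $q$ is even. By the
invariance of $V$,
\[
\bar V(g_sa,g_tb)\;=\;\int q\big(r-(t-s)\big)\,V(a,g_rb)\,dr .
\]
This is a function of $t-s$ whose second derivative is bounded in absolute value
by $M=\sup|V|\cdot\int|q''|$. The invariance of $\bar V$ follows, and Taylor's
formula gives \eqref{taylor}. \qed

\subsection{Rotating in both directions: Lemma \ref{rotate}}

If $\theta_A(x)<1$ for some $x\in X\cap\Delta$, then $R_A\ge2\ge2f$ and there is
nothing to prove. Otherwise let $T$ replace each spin $\sigma_x$ by
$g_{\theta_A(x)}\sigma_x$. This map fixes the spins outside $\Lambda$, preserves
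$d\sigma$, and satisfies $f\circ T^{\pm1}=f\circ\tau^{\pm1}$. The two ends of a
bond $e\in A$ are rotated by the same angle, so $w_e\circ T^{\pm1}=w_e$.
Moreover, \eqref{taylor} gives
$\bar H\circ T+\bar H\circ T^{-1}\le2\bar H+R_A$. By the inequality between the
arithmetic and geometric means,
\[
h_A\circ T+h_A\circ T^{-1}\;\ge\;2e^{-R_A/2}\,h_A\;\ge\;(2-R_A)\,h_A .
\]
Multiply by $f$ and integrate. On the left substitute
$\sigma\mapsto T^{\mp1}\sigma$, and on the right use $(2-R_A)f\ge2f-R_A$. \qed

\subsection{Charging the cost to paths: Lemma \ref{paths}}

For a path $p=(x_0,\dots,x_m)$ let $d_p=(\varphi(x_0)-\varphi(x_m))^2$. Let $B_p$
be its set of bonds, and $B_p'=B_p\setminus\{x_0x_1\}$. We claim that
\begin{equation}\label{charge}
R_A\;\le\;\sum_pd_p\,\Big(M|J_{x_0x_1}|\,\mathbf 1\{B_p'\subset A\}
+2\cdot\mathbf 1\{B_p\subset A\}\Big).
\end{equation}

Consider a bond $xy\in E$ with $\theta_A(x)>\theta_A(y)$. Then $\theta_A(y)<1$,
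so $\theta_A(y)=\varphi(y')$ for some $y'\in C_A(y)$. Also $x\notin C_A(y)$,
because $\theta_A$ is constant on clusters. Step from $x$ to $y$ and, unless
$y'=y$, continue to $y'$ along a path with bonds in $A$. This produces a path $p$
with $B_p'\subset A$, and
\[
0\;<\;\theta_A(x)-\theta_A(y)\;\le\;\varphi(x)-\varphi(y').
\]
So $(\theta_A(x)-\theta_A(y))^2\le d_p$. Different bonds produce different paths,
since $xy$ is the first bond of $p$. This accounts for the first part of $R_A$.

If $\theta_A(x)<1$ for some $x\in X\cap\Delta$, then a path $p$ with
$B_p\subset A$ leads from $x$, where $\varphi=2$, to a point where $\varphi<1$.
Thus $d_p>1$, which accounts for the second part and proves \eqref{charge}.

Multiply \eqref{charge} by $h_A$, sum over $A$, and apply \eqref{bonds} to $B_p'$
and $B_p$. A path of length $m$ contributes at most
\[
d_p\,(M\epsilon^{m-1}+2\epsilon^m)\,e^{-H}\prod_{e\in B_p}|J_e| ,
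\]
and these terms add up to $(M+2\epsilon)P(X)e^{-H}$. \qed

\section{Proof of Theorem \ref{main}}

Let $\mu$ be a tempered Gibbs measure. The elements of $G$ that preserve $\mu$
form a subgroup, and a connected Lie group is generated by its one-parameter
subgroups. It therefore suffices to treat $\tau=g_1$ as in Section 4.

Let $f$ be measurable with values in $[0,1]$, depending only on the particles in
a disc $\Delta=\{|x|\le r\}$, $r>0$. For $L>0$ consider the profile
\[
\varphi_L(x)\;=\;2\Big(1-\frac1L\log^+\frac{|x|}{r}\Big)^+ .
\]
It is Lipschitz with compact support, and $\|\nabla\varphi_L\|_2^2=8\pi/L$. Since
$\|\varphi_L(\cdot+u)-\varphi_L\|_2\le|u|\,\|\nabla\varphi_L\|_2$, condition
\eqref{moment} gives
\[
\D(\varphi_L)\;\le\;\frac{8\pi}{L}\int|J(u)|\,|u|^2\,du\;\longrightarrow\;0
\qquad(L\to\infty).
\]
Apply Theorem~\ref{energy} to $f\circ\tau^n$ and let $L\to\infty$. The numbers
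$a_n=\mu(f\circ\tau^n)\in[0,1]$ then satisfy $a_{n+1}+a_{n-1}\ge2a_n$ for all
$n\in\Z$. A bounded convex sequence on $\Z$ is constant, so
$\mu(f\circ\tau)=\mu(f)$. The events that depend only on a bounded region form an
algebra which generates the $\sigma$-algebra. Hence $\mu\circ\tau^{-1}=\mu$. \qed

\bigskip

The second moment of $J$ was used only to make $\D(\varphi_L)$ small. So the
conclusion holds for every integrable $J$ for which each disc has profiles of
arbitrarily small energy. This is the continuum counterpart of the recurrence
condition in \cite[Theorem 2]{ISV}.

\end{document}
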